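\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\II}{I\!I}
\newcommand{\III}{I\!I\!I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Th}{\mathrm{Th}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Convex surfaces and the projective structure at infinity]{Convex surfaces in hyperbolic ends and the projective structure at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quinn recovered the projective structure at infinity of a quasi-Fuchsian end from the asymptotics of a family of surfaces. We show that in any hyperbolic end the conformal structure at infinity and the induced metric of one convex surface suffice, and that every metric of curvature greater than $-1$ occurs. We also prove the dual statement for the third fundamental form. This answers a question of Schlenker, who had settled the case of negative curvature. As an application, we extend Quinn's description of Labourie's $k$-surfaces from $k=0$ to every $k\in(-1,0)$, with exact ranges given by the Thurston and Teichm\"uller metrics.
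\end{abstract}

\maketitle

\section{Introduction}

Quinn in \cite{Q} studies \emph{asymptotically Poincar\'e} families of surfaces $S_\epsilon$ leaving an end of a quasi-Fuchsian manifold. Let $X$ be the Riemann surface at infinity and $\phi$ the holomorphic quadratic differential that describes the projective structure at infinity. He proves that the conformal classes $[I_\epsilon]$ and $[\II_\epsilon]$ of the fundamental forms tend to $X$ in Teichm\"uller space $\T$. The limiting tangent vector of the first path is a positive multiple of $\Re\phi$, and that of the second is zero. Thus $X$ and the asymptotics of $I_\epsilon$ determine the projective structure.

Our main result removes both the limit and the asymptotic hypothesis. Let $\Sigma$ be a closed oriented surface of genus at least two and $\PP$ its space of marked complex projective structures. Each $Z\in\PP$ is the boundary at infinity of a hyperbolic end $E(Z)$. Convex surfaces in $E(Z)$ are defined in Section \ref{prelim}.

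\begin{thm}\label{main}
Let $X\in\T$ and let $g$ be a smooth metric on $\Sigma$ with curvature $K_g$.
\begin{enumerate}
\item[(a)] If $K_g>-1$, there is exactly one pair consisting of a projective structure $Z$ on $X$ and a convex surface $\Sigma\to E(Z)$ with $I=g$.
\item[(b)] If $K_g<1$ and every contractible closed geodesic of $g$ is longer than $2\pi$, there is exactly one such pair with $\III=g$.
\end{enumerate}
\end{thm}

The curvature bounds are forced by the Gauss equation, and the condition on geodesics is the usual one in the dual Weyl problem. The closest earlier result is due to Schlenker \cite[Theorems 1.2 and 1.3]{S}, who proved (a) when $K_g\le0$ and (b) when $K_g<0$. This already covers the surfaces of Quinn's families near infinity. Theorem \ref{main} is the full statement of Schlenker's Question $W^{imm}_{\H^3}$, which is recalled and left open in \cite[\S1]{S}. For constant curvature, existence goes back to Bonsante, Mondello and Schlenker \cite{BMS}. The analogues for pleated surfaces are due to Dumas and Wolf \cite{DW} and to Scannell and Wolf \cite{SW}.

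We follow the continuity method of \cite{S}. The main new ingredient is a monotonicity formula: as a convex surface moves outward, its isometric deformations turn in a definite direction in $T_Z\PP$. An argument of Sturm type (compare \cite{A}) then transfers infinitesimal rigidity from negatively curved surfaces to all convex surfaces.

As an application we consider Labourie's foliation of an end by $k$-surfaces $S_k$, of constant curvature $k\in(-1,0)$. Confirming a conjecture from \cite{L2}, Quinn showed that $\frac{d}{dk}[I_k]=-\Re\phi$ at $k=0$. So at $k=0$ the tangent vector identifies the projective structure. We prove that it does so at every $k$, and we find which vectors occur. Write $d_\Th$ and $\|\cdot\|_\Th$ for Thurston's asymmetric metric and its norm.

\begin{thm}\label{first}
Let $-1<k<k'<0$.
\begin{enumerate}
\item[(a)] The map $Z\mapsto\frac{d}{dk}[I_k]$ is a diffeomorphism from $\PP$ onto
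\[\Big\{v\in T\T:\ \|-v\|_\Th<\tfrac{1}{2|k|}\Big\}.\]
\item[(b)] The map $Z\mapsto([I_k],[I_{k'}])$ is a diffeomorphism from $\PP$ onto
\[\big\{(Y,Y'):\ d_\Th(Y',Y)<\tfrac12\log(k/k')\big\}.\]
\item[(c)] Both statements hold for $\III$, with bounds $\frac{1}{2|k|(1+k)}$ and $\frac12\log\frac{k(1+k')}{k'(1+k)}$.
\item[(d)] For all $k,l\in(-1,0)$, the map $Z\mapsto([I_k],[\III_l])$ is a diffeomorphism from $\PP$ onto $\T\times\T$.
\end{enumerate}
\end{thm}

The case $k=l$ of (d) is Labourie's \cite{L2}. Mazzoli \cite{M} showed that these paths come from a time-dependent Hamiltonian flow, and part (b) solves its two-point boundary value problem.

In Quinn's theorem the second fundamental form does not detect $\phi$. Nevertheless, its conformal class on any one leaf determines $\phi$. Write $d_\T$ for the Teichm\"uller metric.

\begin{thm}\label{second}
For each $k\in(-1,0)$, the map $Z\mapsto(X,[\II_k])$ is a diffeomorphism from $\PP$ onto
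\[\big\{(X,Y):\ d_\T(X,Y)<-\tfrac14\log(1+k)\big\}.\]
\end{thm}

In Section \ref{asym} we return to asymptotically Poincar\'e families and show that $\phi$ appears in $[\II_\epsilon]$ at second order. We do not know whether parts (a) and (b) of Theorem \ref{first} have analogues for $[\II_k]$.

\section{Preliminaries}\label{prelim}

\subsection{Hyperbolic Ends}
Put $\chi=\chi(\Sigma)$. The Schwarzian derivative identifies $\PP$ with the bundle of holomorphic quadratic differentials over $\T$ (see \cite{D1}). So $\PP$ is contractible, of dimension $2\dim\T=6|\chi|$. The end $E=E(Z)\cong\Sigma\times(0,\infty)$ has $Z$ at infinity on one side and a concave pleated surface on the other. Maps between surfaces are always in the homotopy class given by the markings.

\begin{lem}\label{cover}
A proper local diffeomorphism from $\PP$ to a connected manifold is a diffeomorphism.
\end{lem}

\begin{proof}
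It is a finite universal covering, and a nontrivial finite group cannot act freely on a contractible manifold.
\end{proof}

\subsection{Convex Surfaces}
A \emph{convex surface} is a smooth embedding of $\Sigma$ in $E$, isotopic to the marking, whose shape operator $A=\bar\nabla\nu$ is positive definite. Here $\nu$ is the unit normal pointing toward infinity, and we call that side of the surface \emph{above}. We put $\II=I(A\cdot,\cdot)$ and $\III=I(A\cdot,A\cdot)$, so our $\II$ is the negative of the one in \cite{Q}.

The normal rays of a convex surface $S$ foliate the region above it, and their endpoints define a diffeomorphism $G:S\to X$, the Gauss map. The Gauss and Codazzi equations are $\det A=1+K_I$ and $d^\nabla A=0$. Every solution $(I,A)$ with $A>0$ comes from a unique convex surface in a unique end (see \cite{L2} and \cite[Lemma 1.6]{S}).

If $B$ is a positive self-adjoint Codazzi tensor for a metric $g$, then $g(B\cdot,B\cdot)$ has Levi-Civita connection $B^{-1}\nabla B$ and the same curvature form $K\,da$ as $g$. With $g=I$ this applies to three metrics:
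\begin{itemize}
\item $\III$, for which $A^{-1}$ is Codazzi with $\det A^{-1}=1-K_{\III}$;
\item the metric of the parallel surface at distance $t$, where $B=\cosh t+A\sinh t$;
\item the metric at infinity $\sigma=I+2\II+\III$, where $B=1+A$. The Gauss map is conformal from $\sigma$ to $X$.
\end{itemize}
If $\kappa_1,\kappa_2$ are the principal curvatures, the identity $(S,\II)\to(S,\sigma)$ has singular values $b_j=2\cosh(\frac12\log\kappa_j)$. Since $\log\cosh$ is even with slope less than $1$,
\begin{equation}\label{teich}
d_\T(X,[\II])\le\tfrac12\max|\log(b_1/b_2)|<\tfrac14\max|\log\det A|.
\end{equation}

Fix a convex surface $S_0$ and let $E_0$ be the closed region above it. A \emph{defining function} for a convex surface $S\subset E_0$ is a smooth convex function on $E_0$ that is negative below $S$, is positive above $S$, has nonzero differential along $S$, and has positive definite Hessian on and above $S$.

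\begin{lem}\label{interp}
Every convex surface in $E_0$ has a defining function. Suppose $u,u'$ define $S,S'$, with $S'$ strictly above $S$. Then the functions $u_t=(1-t)u+tu'$, $t\in[0,1]$, define convex surfaces moving with positive normal speed. Moreover, there is a diffeomorphism $S'\to S$ that strictly contracts $I$, and one that strictly contracts $\III$.
\end{lem}

\begin{proof}
For small $\varepsilon$, the signed distance $\delta$ to $S$ is smooth on $\{\delta>-2\varepsilon\}$ and has strictly convex level sets there. Take $\vartheta(\delta)$, where $\vartheta(0)=0$, $\vartheta$ is constant on $(-\infty,-\varepsilon]$, and $\vartheta',\vartheta''>0$ on $(-\varepsilon,\infty)$.

For $0<t<1$, the function $u_t$ is negative on and below $S$, positive on $S'$, and strictly convex above $S$. It therefore has one zero on each normal ray of $S$, with positive derivative there, and its zero set is a convex surface. Between $S$ and $S'$ we have $\partial_tu_t=u'-u<0$, so the normal speed $N$ is positive. If we parametrize the surfaces with velocity $N\nu$, then $\dot I=2N\II$. If we use velocity $N\nu+A^{-1}\nabla N$, then $\nu$ is parallel in $t$ and $\dot{\III}=2N\II$.
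\end{proof}

\subsection{$k$-Surfaces}
We use the following facts, due to Labourie \cite{L1,L2} and Wolf \cite{W}; see also \cite{M}. Each end is foliated by convex surfaces $S_k$ of curvature $k\in(-1,0)$, and $S_k$ is the only convex surface with that curvature. The leaves depend smoothly on $(k,Z)$ and move with positive normal speed as $k$ increases. The metrics $|k|I_k$ and $\frac{|k|}{1+k}\III_k$ are hyperbolic. The identity maps from $(\Sigma,[\II_k])$ to them are harmonic, with Hopf differentials $q_k$ and $-q_k$.

\begin{thm}[Labourie, Wolf]\label{lab}
The map $Z\mapsto([\II_k],q_k)$ is a diffeomorphism onto the bundle of holomorphic quadratic differentials. Any two of $[I_k]$, $[\II_k]$, $[\III_k]$ give a diffeomorphism $\PP\to\T\times\T$.
\end{thm}

\section{Deformations of Convex Surfaces}

\subsection{Killing Fields}
Fix $Z$ and let $\mathcal E$ be the flat $\mathfrak{sl}_2(\C)$-bundle of local Killing fields on $E$. We identify $\mathcal E$ with $TE\otimes\C$, so that real vectors are infinitesimal rotations and imaginary vectors are infinitesimal translations. The flat connection is
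\[D_Y\xi=\bar\nabla_Y\xi+i\,Y\times\xi,\]
and the complex bilinear extension of the metric is $D$-parallel. Holonomy identifies $T_Z\PP$ with $H^1(\Sigma,\mathcal E)$. This space carries Goldman's complex bilinear alternating form, and we put
\[\Omega([\zeta],[\zeta'])=\int_\Sigma\langle\zeta\wedge\zeta'\rangle,\qquad \omega=-\operatorname{Im}\Omega.\]

Evaluating Killing fields at infinity gives a complex linear bundle map $\ev$ to $TX$. Let $\varpi:T_Z\PP\to T_X\T=H^1(X,TX)$ be the derivative of $Z\mapsto X$. Up to a constant factor, $\varpi[\zeta]$ is the Dolbeault class of the $(0,1)$-part of $\ev\circ\zeta$ (see \cite{H}). The kernel of $\varpi$ is represented by $(1,0)$-forms on $X$, so $\Omega$ vanishes on it.

On a convex surface $S$ put $J=\nu\times\cdot$, and identify $G^*TX$ with $TS$ so that $dG=1+A$. The complex structure of $TX$ becomes $J$, and the Levi-Civita connection of $\sigma$ becomes that of $I$. Rotation about a tangent vector $v$ moves $\nu$ by $-Jv$. Hence
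\begin{equation}\label{ev}
\ev(v+iv')=-J(v+Jv')\qquad\text{for }v,v'\in TS.
\end{equation}
As a check on signs, the parallel extension of $v+iJv$ decays along the normal ray, as a Killing field vanishing at the endpoint must.

\subsection{Isometric Deformations}
Let $\A_S$ be the space of $D$-closed $1$-forms on $S$ with values in the \emph{real} subbundle $TE$, and let $\Lambda_S$ be its image in $T_Z\PP$. Note that $\omega$ vanishes on $\Lambda_S$. The next lemma is standard.

\begin{lem}\label{linear}
\begin{enumerate}
\item $\A_S$ consists of the forms $\alpha=J\dot A$, where $\dot A$ is self-adjoint, $d^\nabla\dot A=0$ and $\tr(A^{-1}\dot A)=0$. In particular, $\det\alpha<0$ wherever $\alpha\ne0$.
\item $\dim\A_S=\dim\T$, and the spaces $\A_S$ form a smooth vector bundle over any smooth family of convex surfaces.
\item If a first-order deformation of $(Z,S)$ fixes $I$, then $\dot Z=[\alpha]$ with $\alpha\in\A_S$. If it fixes $\III$, then $\dot Z=[i\alpha]$ with $\alpha\in\A_S$. In both cases $\alpha$ depends linearly on the deformation and vanishes only if $\dot I=\dot{\II}=0$.
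\end{enumerate}
\end{lem}

\begin{proof}
(1) The imaginary part of $D\alpha=0$ says that $\alpha$ is tangent to $S$ and traceless. The real part says that $d^\nabla\alpha=0$ and that $A\alpha$ is self-adjoint. These are the stated conditions on $\dot A=-J\alpha$.

(2) The tensor $I(\dot A\cdot,\cdot)$ is $\II$-traceless, so it is a section of the square of the canonical bundle of $(S,[\II])$. On such sections $d^\nabla$ equals $\bar\partial$ up to terms of order zero. A real linear Cauchy--Riemann operator on a line bundle of degree $2|\chi|>|\chi|$ is surjective, with kernel of dimension $3|\chi|$ \cite[Theorem C.1.10]{MS}.

(3) The class $\dot Z$ is represented by the variation of the Maurer--Cartan form of adapted frames along $S$. If $I$ is fixed, choose frames with fixed coframe. Only the rotational part then varies, and the variation is $J\dot A$. If $\III$ is fixed, choose frames $(e_1,e_2,\nu)$ with the forms $\langle d\nu,e_j\rangle$ fixed. These forms determine the tangential connection form, so only the translational part varies. The variation is a closed form, real in the first case and imaginary in the second.
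\end{proof}

Let $\varpi_S:\A_S\to T_X\T$ be the map $\alpha\mapsto\varpi[\alpha]$. We call $S$ \emph{regular} if $\varpi_S$ is an isomorphism. The regularity assertion in the next lemma is \cite[Lemma 1.12]{S}. We also need the inequality.

\begin{lem}\label{bochner}
Suppose $K_I\le0$. If $\alpha,\alpha'\in\A_S$ and $\varpi[\alpha]=\varpi[i\alpha']$, then
\[\omega([\alpha],[i\alpha'])\ge\int_S(|\det\alpha|+|\det\alpha'|)\,da.\]
In particular, taking $\alpha'=0$, the surface $S$ is regular.
\end{lem}

\begin{proof}
Put $\beta=\alpha-J\alpha'$, so that $d^\nabla\beta=0$. By \eqref{ev} there is a vector field $V$ such that $\beta-\nabla V$ is of type $(1,0)$ for $\sigma$. Hence $\det(\beta-\nabla V)\ge0$. Recall that $2\det\beta\,da=\langle J\beta\wedge\beta\rangle$. Stokes' theorem gives $\int\langle J\beta\wedge\nabla V\rangle=0$, and Bochner's formula gives $\int\det\nabla V\,da=\frac12\int K_I|V|^2da\le0$. Therefore
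\[0\le\int\det\beta\,da=\int(\det\alpha+\det\alpha')\,da-\int\langle\alpha\wedge\alpha'\rangle.\]
Since $\omega([\alpha],[i\alpha'])=-\int\langle\alpha\wedge\alpha'\rangle$, this is the claim.
\end{proof}

\subsection{Monotonicity and Rigidity}

\begin{prop}\label{mono}
Let $S_t$ be convex surfaces in $E$ moving with normal speed $N$, and let $\alpha_t\in\A_{S_t}$ vary smoothly. Then
\[\omega\Big(\frac{d}{dt}[\alpha_t],[\alpha_t]\Big)=2\int_{S_t}N\,|\det\alpha_t|\,da.\]
\end{prop}

\begin{proof}
Parametrize the surfaces with velocity $N\nu$ and compare fibers of $\mathcal E$ by $D$-parallel transport in $t$. Then $\frac{d}{dt}[\alpha_t]$ is represented by $D_t\alpha_t=\bar\nabla_t\alpha_t+iNJ\alpha_t$. Both $\bar\nabla_t\alpha_t$ and $\alpha_t$ are real. So the left side equals $-\int N\langle J\alpha_t\wedge\alpha_t\rangle=-2\int N\det\alpha_t\,da$.
\end{proof}

Fix a complex linear right inverse $\mathbf s$ of $\varpi$. For regular $S$ and $x\in T_X\T$, put
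\[\mathbf s_Sx=[\varpi_S^{-1}x]\in\Lambda_S,\qquad Q_S(x)=\omega(\mathbf s_Sx,\mathbf sx).\]
Consider a path of regular surfaces $S_t$. Both $\frac{d}{dt}\mathbf s_{S_t}x$ and $\mathbf s_{S_t}x-\mathbf sx$ lie in $\ker\varpi$, where $\omega$ vanishes. Proposition \ref{mono} therefore gives
\begin{equation}\label{Qdot}
\frac{d}{dt}Q_{S_t}(x)=\omega\Big(\frac{d}{dt}\mathbf s_{S_t}x,\mathbf s_{S_t}x\Big)=2\int_{S_t}N\,\big|\det(\varpi_{S_t}^{-1}x)\big|\,da.
\end{equation}

\begin{thm}\label{rigid}
Let $S$ and $S'$ be convex surfaces in $E$.
\begin{enumerate}
\item $S$ is regular.
\item If $S'$ is strictly above $S$, then $\Lambda_S\cap\Lambda_{S'}=0$.
\item In all cases, $\Lambda_S\cap i\Lambda_{S'}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose a $k$-surface $S_0$ strictly below $S$. Let $\rho$ be the distance from $S_0$ in $E_0$, and fix $R>\max_S\rho$. The level sets of $\rho$ have negative curvature, so they are regular by Lemma \ref{bochner}. Let $u$ be a defining function for $S$, and for $(a,t)\in[0,1]^2$ put
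\[w_{a,t}=(1-t)\big((1-a)(e^\rho-1)+au\big)+t(e^\rho-e^R).\]
By two applications of Lemma \ref{interp}, the zero sets $S_{a,t}$ form a smooth family of convex surfaces, and the paths $a\mapsto S_{a,0}$ and $t\mapsto S_{a,t}$ have positive normal speed. Also $S_{1,0}=S$, each $S_{0,t}$ is a level set of $\rho$, and $S_{a,1}=\{\rho=R\}$ for all $a$.

Write $\varpi_{a,t}$ and $Q_{a,t}$ for the objects attached to $S_{a,t}$. Fix inner products on $T_X\T$ and on the bundle $\A_{S_{a,t}}$. By \eqref{Qdot}, Lemma \ref{linear} and compactness of the square, there is $c>0$ such that at every regular surface of the family
\[\partial_t\tr Q_{a,t}\ge c\,\|\varpi_{a,t}^{-1}\|^2.\]

Suppose some $S_{a,t}$ is not regular, and let $a_*>0$ be the least $a$ for which this happens. For $a<a_*$, formula \eqref{Qdot} along the edge $t=0$ gives $Q_{a,0}\ge Q_{0,0}$. Hence
\[c\int_0^1\|\varpi_{a,t}^{-1}\|^2dt\le\tr Q_{a,1}-\tr Q_{a,0}\le\tr Q_{0,1}-\tr Q_{0,0}.\]
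The right side does not depend on $a$. Let $m(t)$ be the least singular value of $\varpi_{a_*,t}$. Fatou's lemma gives $\int_0^1m(t)^{-2}dt<\infty$. But $m$ is Lipschitz and vanishes somewhere on $[0,1]$, a contradiction.

(2) By (1), Lemma \ref{interp} and \eqref{Qdot}, the form $Q_{S'}-Q_S$ is positive definite. If $y\in\Lambda_S\cap\Lambda_{S'}$ and $x=\varpi y$, then $\mathbf s_Sx=y=\mathbf s_{S'}x$. So $Q_S(x)=Q_{S'}(x)$, whence $x=0$ and $y=0$.

(3) The lift of $x$ to $i\Lambda_{S'}$ is $\mathbf s^*_{S'}x=-i\,\mathbf s_{S'}(ix)$. Since $\Omega$ is complex bilinear,
\begin{equation}\label{mixed}
Q_S(x)+Q_{S'}(ix)=\omega(\mathbf s_Sx-\mathbf s^*_{S'}x,\mathbf sx)=\omega(\mathbf s_Sx,\mathbf s^*_{S'}x).
\end{equation}
For the second equality we replaced $\mathbf sx$ by $\mathbf s_Sx$, using again that $\omega$ vanishes on $\ker\varpi$. Let $S_0$ be a $k$-surface below both $S$ and $S'$. For $x\neq0$, monotonicity, \eqref{mixed} and Lemma \ref{bochner} give
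\[Q_S(x)+Q_{S'}(ix)\ge Q_{S_0}(x)+Q_{S_0}(ix)>0.\]
So $\mathbf s_Sx\ne\mathbf s^*_{S'}x$ by \eqref{mixed}, which proves (3).
\end{proof}

Write $\Lambda_k=\Lambda_{S_k}$. If $[I_k]$ is stationary under a deformation of $Z$, then $I_k$ is stationary up to isotopy, because it has constant curvature. The same holds for $\III_k$. By Lemma \ref{linear} and a count of dimensions,
\begin{equation}\label{kernels}
\ker d[I_k]=\Lambda_k,\qquad\ker d[\III_k]=i\Lambda_k.
\end{equation}
We recover the constant curvature case of Schlenker's theorems.

\begin{cor}\label{base}
The maps $Z\mapsto(X,[I_k])$ and $Z\mapsto(X,[\III_k])$ are diffeomorphisms $\PP\to\T\times\T$.
\end{cor}

\begin{proof}
They are local diffeomorphisms by \eqref{kernels} and Theorem \ref{rigid}(1). By \eqref{teich}, $[\II_k]$ is bounded whenever $X$ is, so they are proper by Theorem \ref{lab}. Apply Lemma \ref{cover}.
\end{proof}

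\section{Convex Surfaces with a Prescribed Fundamental Form}

We treat the two parts of Theorem \ref{main} together. Put $B=A$ in case (a) and $B=A^{-1}$ in case (b). Thus $B$ is a positive self-adjoint Codazzi tensor for $g$, with $\II=g(B\cdot,\cdot)$ and $\det B=1\pm K_g$. Upper signs refer to case (a).

\subsection{Compactness}
The next proposition is proved in \cite[Lemmas 1.13 and 1.15]{S} in case (a), and in case (b) when $K_g<0$. Step 2 of our proof adapts the thin-neck argument of Hodgson and Rivin \cite{HR}, and Step 4 is a Pogorelov-type estimate.

\begin{prop}\label{compact}
Let $g$ satisfy hypothesis (a) or (b) of Theorem \ref{main}, and let $g_n\to g$ smoothly. Let $S_n\subset E(Z_n)$ be convex surfaces with $I=g_n$, respectively $\III=g_n$, and suppose $X_n$ is bounded in $\T$. Then a subsequence of the $B_n$ converges smoothly to a positive definite tensor.
\end{prop}

\begin{proof}
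Below, $c$ and $C$ denote positive constants independent of $n$. Note that $c\le\det A_n\le C$ and that the induced area of $S_n$ is at most $C$.

\emph{Step 1: the ends are bounded.} Fix $k_0<k_1$ in $(-1,0)$ with $1+k_1<\det A_n$ for all $n$. The lowest $k$-surface that meets $S_n$ touches it from below, so at the point of contact its second fundamental form is at least that of $S_n$. Hence $S_n$ is strictly above $S_{k_1}$. By Lemma \ref{interp}, lengths of homotopy classes for $I_{k_1}$, respectively $\III_{k_1}$, are bounded by those for $g_n$. So the class of this metric is bounded in $\T$, and $Z_n$ is bounded by Corollary \ref{base}. Let $\rho$ be the distance above $S_{k_0}$. Then $\rho\ge c$ on and above $S_n$.

\emph{Step 2: $\rho\le C$ on $S_n$.} Projection along the gradient lines of $\rho$ maps $S_n\cap\{\rho\ge t\}$ onto the part of $\{\rho=t\}$ below $S_n$, and it is $1$-Lipschitz. So
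\begin{equation}\label{area}
\text{the part of $\{\rho=t\}$ below $S_n$ has area at most $C$.}
\end{equation}
The whole level set has area at least $c\cosh^2t$, so $\min_{S_n}\rho\le C$. In case (a) the diameter of $S_n$ is bounded, and we are done.

In case (b), suppose $\max_{S_n}\rho\to\infty$ along a subsequence. Let $\gamma_n$ be the normal geodesic from $S_{k_0}$ to a point of maximum. A ball of given radius centered far along $\gamma_n$ is an embedded hyperbolic ball, because projection from $\{\rho\ge t\}$ to $S_{k_0}$ contracts lengths by $\cosh t$. We can thus place more and more disjoint embedded balls along $\gamma_n$, with radii tending to infinity and each with a diameter on $\gamma_n$. Since $S_n$ has bounded area, we can choose one ball for each $n$ so that the area of $S_n$ inside it tends to zero.

The part $W_n$ of this ball below $S_n$ is convex and contains a diameter. Identify the centers of the balls with a point of $\H^3$. A subsequence of the $W_n$ converges to a closed convex set $W$ containing a line. Since the boundary areas tend to zero, $W$ is that line or all of $\H^3$. In the latter case $W_n$ would contain arbitrarily large embedded intrinsic discs of the negatively curved level set of $\rho$ through the center. This contradicts \eqref{area}, so $W$ is a line.

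Let $S_n^1$ be the parallel surface at distance $1$ above $S_n$. Near the center, these convex surfaces converge, with their tangent planes, to the tube of radius $1$ about $W$. Cut $S_n^1$ there by the plane through the center orthogonal to $\gamma_n$. We get convex plane curves $\Gamma_n$ converging to a circle of radius $1$. Their lengths tend to $2\pi\sinh1$ and their total curvatures are bounded. The plane meets $S^1_n$ at angles tending to $\pi/2$, so the total geodesic curvature of $\Gamma_n$ in $S_n^1$ tends to zero.

The curve $\Gamma_n$ is simple and contractible, so it bounds a disc $\Delta_n$. The metric of $S_n^1$ is at least $\sinh^2(1)\,g_n$ and has the same curvature form as $g_n$. By Gauss--Bonnet,
\begin{equation}\label{neck}
\limsup\operatorname{length}_g(\Gamma_n)\le2\pi,\qquad\int_{\Delta_n}K_{g_n}\,da_{g_n}\to2\pi.
\end{equation}

Closed geodesics of bounded length form a compact set. So there is $K_0\in(0,1)$ such that $K_g<K_0$ and all contractible closed geodesics of $g$ are longer than $2\pi/\sqrt{K_0}$. The universal cover of $(\Sigma,g)$ is then $\mathrm{CAT}(K_0)$ \cite[II.4.16]{BH}. By Reshetnyak's majorization theorem \cite{R}, a loop of length less than $2\pi/\sqrt{K_0}$ in it is spanned by a $1$-Lipschitz map from a convex region of the same perimeter in the sphere of curvature $K_0$. For a lift of $\Gamma_n$, this map covers the lift of $\Delta_n$. The spherical isoperimetric inequality now gives
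\[\int_{\Delta_n}K_{g_n}\,da_{g_n}\le K_0\operatorname{area}_{g_n}(\Delta_n)\le2\pi\big(1-\sqrt{1-K_0}\,\big)+o(1),\]
contradicting \eqref{neck}.

\emph{Step 3: a barrier.} We find a function $u$ on $S_n$ such that, with derivatives taken for $g_n$,
\begin{equation}\label{barrier}
|u|+|\nabla u|\le C,\qquad\nabla^2u\ge c\,g_n-C\,\II.
\end{equation}
The level sets of $\rho$ have principal curvatures at least $\tanh\rho$, so the Hessian of $\sinh\rho$ is at least $\sinh\rho$ times the ambient metric. In case (a) we can therefore take $u=\sinh\rho$.

For case (b), recall that in the hyperboloid model the position $F$ and the normal $\nu$ of a convex surface satisfy
\begin{equation}\label{hess}
\nabla^2_IF=I\,F-\II\,\nu,\qquad\nabla^2_{\III}\,\nu=-\III\,\nu+\II\,F.
\end{equation}
Let $P_x$ be the immersed totally geodesic plane tangent to $S_n$ at $x$. It lies on or above $S_n$, as does the half-space on its outer side. On $P_x$ the function $\sinh\rho$ has Hessian at least $c$. It therefore has a unique nondegenerate minimum, at a point $x'$ within distance $C$ of $x$. Put $u(x)=-\sinh\rho(x')$.

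Let $p$ be the projection of $x'$ to $S_{k_0}$. The segment from $p$ to $x'$ is orthogonal to $P_x$ and reaches it from the inner side. Develop into $\H^3$ and put $v=\langle\nu,p\rangle$, so that $v(y)=-\sinh\operatorname{dist}(p,P_y)$ for $y$ near $x$. Then $u\ge v$ near $x$, with equality at $x$. By \eqref{hess}, at $x$ we have
\[\nabla^2u\ge\nabla^2v=\sinh\rho(x')\,\III-\cosh\operatorname{dist}(x,p)\,\II\]
and $|\nabla u|=|\nabla v|\le\cosh\operatorname{dist}(x,p)$. Since $\operatorname{dist}(x,p)\le C$, this proves \eqref{barrier}.

\emph{Step 4: $B_n$ is bounded.} Drop the index $n$ and let $\mu_1\ge\mu_2$ be the eigenvalues of $B$. Consider a maximum of $\log\mu_1+\lambda u$, where $\lambda$ is a large constant. We may assume $\mu_1>\mu_2$ there, since otherwise $\mu_1^2=\det B\le C$. Work in an eigenframe and put $\mathcal L=\sum_j\mu_j^{-1}\nabla^2_{jj}$.

The Codazzi and Ricci identities give $B_{12,1}=B_{11,2}$ and $|B_{11,22}-B_{22,11}|\le C\mu_1$. Differentiating $\log\det B=\log(1\pm K_{g_n})$ twice, we obtain
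\[\mathcal L\mu_1\ge\sum_j\frac{B_{11,jj}}{\mu_j}\ge\sum_j\frac{B_{jj,11}}{\mu_j}-C\frac{\mu_1}{\mu_2}\ge\frac{2B_{11,2}^2}{\mu_1\mu_2}-C\frac{\mu_1}{\mu_2}.\]
Hence $\mathcal L\log\mu_1\ge-C/\mu_2-(\nabla_1\log\mu_1)^2/\mu_1$. At the maximum, $\nabla_1\log\mu_1=-\lambda\nabla_1u$. So \eqref{barrier} gives
\[0\ge\frac{\lambda c-C}{\mu_2}-C\lambda-\frac{C\lambda^2}{\mu_1}.\]
For $\lambda$ large this bounds $1/\mu_2$, and hence $\mu_1$, at the maximum. As $u$ is bounded, $c\le B\le C$ everywhere.

\emph{Step 5: higher derivatives.} Near a point $x$ put $v=\langle F,\nu(x)\rangle$ in case (a) and $v=\langle\nu,F(x)\rangle$ in case (b). By \eqref{hess}, on a disc of uniform size,
\[\nabla^2v\mp v\,g_n=-\big(1+v^2\mp|\nabla v|^2\big)^{1/2}\,\II.\]
Taking determinants gives a Monge--Amp\`ere equation for $v$. By Step 4 it is uniformly elliptic and $v$ is bounded in $C^2$. The Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} bound all derivatives of $v$, and so of $B$.
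\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We first join $g$ to a metric of constant negative curvature by a path $g_\tau$, $\tau\in[0,1]$, of metrics satisfying the same hypothesis. Scaling up preserves the hypothesis. After scaling by a large constant, the whole segment from $g$ to a hyperbolic metric has small curvature and large injectivity radius, so it satisfies the hypothesis too.

Let $\mathcal G$ be the set of pairs $(\tau,B)$, where $B$ is a positive self-adjoint Codazzi tensor for $g_\tau$ with $\det B=1\pm K_{g_\tau}$. As in Lemma \ref{linear}(2), the linearized Codazzi equation is elliptic and surjective. So $\mathcal G$ is a manifold that submerses to $[0,1]$, with fibers of dimension $\dim\T$.

Consider the map $\mathcal G\to[0,1]\times\T$ sending $(\tau,B)$ to $(\tau,X)$. It is a local diffeomorphism by Lemma \ref{linear}(3) and Theorem \ref{rigid}(1), and it is proper by Proposition \ref{compact}. Hence all its fibers have the same cardinality. Over $\tau=1$ this cardinality is one, by Corollary \ref{base}.
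\end{proof}

\section{$k$-Surfaces in Hyperbolic Ends}

\subsection{The First and Third Fundamental Forms}
Thurston's distance $d_\Th(Y,Y')$ is the logarithm of the least Lipschitz constant of a map between the hyperbolic surfaces $Y\to Y'$. It is a geodesic metric inducing the usual topology, and it equals $\max_\lambda\log(\ell_\lambda(Y')/\ell_\lambda(Y))$, taken over measured laminations \cite{T}. Its norm is $\|v\|_\Th=\max_\lambda d\log\ell_\lambda(v)$. Since $d\ell_\lambda$ is continuous in $\lambda$ \cite{K}, every smooth path satisfies $d_\Th(Y_t,Y_0)=t\|-\dot Y_0\|_\Th+o(t)$ as $t\downarrow0$.

Let $(g_k,B_k)$ denote either $(I_k,A)$ or $(\III_k,A^{-1})$, and let $g_k^\dagger=g_k(B_k\cdot,B_k\cdot)$ be the other of the two metrics. Then $e^{-2r(k)}g_k$ is hyperbolic, where $r(k)=-\frac12\log|k|$ or $r(k)=\frac12\log\frac{1+k}{|k|}$, respectively. The bounds in Theorem \ref{first} are $r'(k)$ and $r(k')-r(k)$. For $k<k'$, the least Lipschitz constant of a map $(\Sigma,g_{k'})\to(\Sigma,g_k)$ is
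\begin{equation}\label{lip}
L(k,k')=\exp\big(d_\Th([g_{k'}],[g_k])-r(k')+r(k)\big).
\end{equation}
The total mean curvature $M_k=\int\tr B_k\,da_{g_k}$ is the same for both choices.

\begin{lem}\label{mean}
We have $M_k\le L(k,k')M_{k'}$ and
\[0\le\frac{dM_k}{dk}\le\frac{2\pi|\chi|(2+k)}{k^2\sqrt{1+k}}.\]
If $M_k$ and $[g_k]$ are bounded, then $Z$ is bounded in $\PP$.
\end{lem}

\begin{proof}
Write $\|\cdot\|_1$ for the sum of singular values. We first show that every Lipschitz map $u:(\Sigma,g_k^\dagger)\to(\Sigma,g_k)$ satisfies
\begin{equation}\label{oneharm}
\int\|du\|_1\,da_{g_k^\dagger}\ge M_k,
\end{equation}
with equality for the identity. This is the minimizing property of minimal Lagrangian maps (compare \cite{TV}).

Write $u=\exp V$ using the geodesic homotopy for $g_k$. Let $\Pi$ be the orthogonal projection onto $V^\perp$, and put $\ell=e^{-r(k)}|V|$. Up to parallel transport, the Jacobi equation gives
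\[du=\Big(1+\big(\tfrac{\sinh\ell}{\ell}-1\big)\Pi\Big)\big(1+\nabla V+(\ell\coth\ell-1)\Pi\big).\]
The first factor does not decrease lengths, and $B_k$ is an isometry from $g_k^\dagger$ to $g_k$. Since $\ell\coth\ell\ge1$ and $\tr(\Pi B_k^{-1})\ge0$, we get $\|du\|_1\ge\tr((1+\nabla V)B_k^{-1})$. Now $da_{g_k^\dagger}=\det B_k\,da_{g_k}$, and $(\det B_k)B_k^{-1}$ is divergence-free by the Codazzi equation. Integrating proves \eqref{oneharm}.

Next let $u:(\Sigma,g_{k'})\to(\Sigma,g_k)$ be $L$-Lipschitz. Lemma \ref{interp} gives a $1$-Lipschitz diffeomorphism $\psi:(\Sigma,g^\dagger_{k'})\to(\Sigma,g^\dagger_k)$. In dimension two, $(\det d\psi)\,d\psi^{-1}$ has the same operator norm as $d\psi$. Applying \eqref{oneharm} to $u\circ\psi^{-1}$ and changing variables gives $M_k\le LM_{k'}$.

Let $N>0$ be the normal speed of the foliation. The area of $S_k$ is $2\pi|\chi|/|k|$, so the first variation formulas give
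\[\frac{2\pi|\chi|}{k^2}=\int N\tr A\,da\ge2\sqrt{1+k}\int N\,da,\qquad\frac{dM_k}{dk}=2\int N(1+\det A)\,da.\]
The bound on $dM_k/dk$ follows.

Finally, the harmonic map from $[\II_k]$ to $e^{-2r(k)}g_k$ has energy $|k|M_k/(2\sqrt{1+k})$. Energy is a proper function of the domain, uniformly for targets in a compact set (see \cite{Tr}). So $[\II_k]$ is bounded, and Theorem \ref{lab} bounds $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Part (c) is included by our notation. The target sets are open and connected. By Lemma \ref{cover}, it suffices to show that each map is a proper local diffeomorphism into its target.

(b) Lemma \ref{interp} gives $L(k,k')<1$, so by \eqref{lip} the map lands in the stated set. It is a local diffeomorphism by \eqref{kernels} and Theorem \ref{rigid}(2). On a compact subset of the target we have $L(k,k')\le1-\varepsilon$ for some $\varepsilon>0$. Lemma \ref{mean} gives
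\[M_{k'}\le M_k+C\le(1-\varepsilon)M_{k'}+C,\]
where $C$ depends only on $k,k',\chi$. So $M_{k'}$ is bounded, and hence so is $Z$.

(a) Put $v=\frac{d}{dk}[g_k]$ and $\eta=r'(k)-\|-v\|_\Th$. By \eqref{lip},
\[L(k,k')=1-\eta\,(k'-k)+o(k'-k).\]
In a suitable parametrization $\dot g_k=2N\II_k$ is positive definite, so $\eta>0$. Thus the map lands in the stated set. Differentiating $M_k\le L(k,k')M_{k'}$ at $k'=k$ gives $\eta M_k\le dM_k/dk$. By Lemma \ref{mean}, the map is proper.

Let $\iota=1$ if $g=I$ and $\iota=i$ if $g=\III$. By \eqref{kernels}, a vector in the kernel of the derivative of our map has the form $\iota[\alpha_k]$ with $\alpha_k\in\A_{S_k}$. In a chart of $\T$, it is annihilated by $\partial_k\,d[g_k]$ as well as by $d[g_k]$. Extend $\alpha_k$ smoothly to nearby leaves and differentiate the identity $d[g_k](\iota[\alpha_k])=0$ in $k$. We find that $\frac{d}{dk}[\alpha_k]\in\Lambda_k$. Since $\omega$ vanishes on $\Lambda_k$, Proposition \ref{mono} forces $\alpha_k=0$.

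(d) The map is a local diffeomorphism by \eqref{kernels} and Theorem \ref{rigid}(3). Let $m=\min(k,l)$. By Lemma \ref{interp}, bounds on $[I_k]$ and $[\III_l]$ bound the lengths of curves for $I_m$ and $\III_m$. So $([I_m],[\III_m])$ is bounded, and Theorem \ref{lab} bounds $Z$.
\end{proof}

\subsection{The Second Fundamental Form}
Put $s=\sqrt{1+k}$ and $f=\frac{1-s}{1+s}$, so that $\operatorname{arctanh}f=-\frac14\log(1+k)$. Let $Y=[\II_k]$. For a metric $\sigma$ on $\Sigma$, let $e_+$ and $e_-$ be the holomorphic and antiholomorphic energy densities of the identity $Y\to(\Sigma,\sigma)$, viewed as area forms. Thus $e_+-e_-=da_\sigma$, and the energy is $\int(e_++e_-)$.

Now let $\sigma$ be the metric at infinity of $S_k$. Since $\III=(\tr A)\II-s^2I$, the $(2,0)$-part of $\sigma$ on $Y$ is $q_k$. So the identity $Y\to(\Sigma,\sigma)$ is harmonic, and $|q_k|=\sqrt{e_+e_-}\le e_+$. We have $e_\pm=\frac14(b_1\pm b_2)^2da_{\II}$ and $\kappa_1\kappa_2=s^2$, so
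\[f^{\pm1}e_\pm=\frac{1-s^2}{4s^2}\big(\sqrt{\kappa_1}\pm\sqrt{\kappa_2}\big)^2da_{\II}.\]
Subtracting, and using $da_{\II}=s\,da_I$, we obtain
\begin{equation}\label{liouville}
fe_+-f^{-1}e_-=(1-s^2)\,da_I=-K_\sigma\,da_\sigma.
\end{equation}
We will see that harmonicity and \eqref{liouville} together describe a saddle point.

\begin{proof}[Proof of Theorem \ref{second}]
By \eqref{teich} the map lands in the stated set, which is open and connected. We check the hypotheses of Lemma \ref{cover}.

\emph{Local diffeomorphism.} Fix $Z$, and with it $Y$ and $\sigma$. For a diffeomorphism $\psi$ near the identity and a function $w$, put $\sigma'=\psi^*(e^{2w}\sigma)$ and
\[\mathcal F(\psi,w)=\int\Big(\tfrac12|\nabla w|_\sigma^2+K_\sigma w\Big)da_\sigma+\frac12\int\big(fe_+(\sigma')-f^{-1}e_-(\sigma')\big).\]
The Euler--Lagrange equation in $w$ is $fe_+-f^{-1}e_-=-K\,da$ for the metric $\sigma'$. The last term of $\mathcal F$ equals
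\[\tfrac14(f^{-1}+f)\operatorname{area}(e^{2w}\sigma)-\tfrac14(f^{-1}-f)\operatorname{energy}(\psi),\]
where $\psi$ is regarded as a map $Y\to(\Sigma,e^{2w}\sigma)$. So the Euler--Lagrange equation in $\psi$ says that $\psi$ is harmonic. In particular $(\mathrm{id},0)$ is a critical point. There, by \eqref{liouville},
\[\mathcal F_{ww}(\dot w,\dot w)=\int\big(|\nabla\dot w|^2-2K_\sigma\dot w^2\big)da_\sigma\]
is positive definite. The form $\mathcal F_{\psi\psi}$ is negative definite, since a harmonic diffeomorphism to a negatively curved surface is strictly stable.

Consider a vector $\dot Z$ in the kernel of the derivative of our map. By Theorem \ref{lab} it is tangent to a path along which $[\II_k]=Y$. We parametrize the $k$-surfaces of this path conformally by $Y$. Their metrics at infinity satisfy both Euler--Lagrange equations. Since $X$ is stationary, $\dot\sigma=\mathrm{Lie}_V\sigma+2\dot w\sigma$ for some $V$ and $\dot w$. Hence $(V,\dot w)$ lies in the kernel of the Hessian of $\mathcal F$. Pairing it with $(-V,\dot w)$ cancels the mixed terms and leaves
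\[\mathcal F_{ww}(\dot w,\dot w)-\mathcal F_{\psi\psi}(V,V)=0.\]
So $V=0$ and $\dot w=0$. Then $\dot q_k=0$, and $\dot Z=0$ by Theorem \ref{lab}.

\emph{Properness.} Put $m=\tanh d_\T(X,Y)<f$. The Teichm\"uller map $Y\to X$ has $e_-=m^2e_+$ almost everywhere. The harmonic map to $\sigma$ has no more energy than this map and covers the same area. It therefore satisfies $\int e_-\le m^2\int e_+$. Integrating \eqref{liouville} gives
\[\int|q_k|\le\int e_+\le\frac{2\pi|\chi|\,f}{f^2-m^2}.\]
So $(Y,q_k)$ is bounded when $(X,Y)$ stays in a compact subset of the target, and Theorem \ref{lab} bounds $Z$.
\end{proof}

\section{Asymptotically Poincar\'e Families}\label{asym}

We close with an elementary sharpening of the expansion in \cite{Q}. Let $h$ be the hyperbolic metric of $X$, and identify tangent vectors to $\T$ at $X$ with real parts of holomorphic quadratic differentials as in \cite{Q}. The hypothesis below holds for every asymptotically Poincar\'e family. It asks for neither smooth convergence nor differentiability in $\epsilon$.

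\begin{prop}
Let $S_\epsilon$ be the Epstein surfaces of conformal metrics $\sigma_\epsilon$ on $X$. Suppose there are positive numbers $f=f(\epsilon)\to0$ such that $f\sigma_\epsilon\to h$ in $C^2$. Then, in any chart of $\T$,
\[[I_\epsilon]=X+4f\Re\phi+o(f),\qquad[\II_\epsilon]=X-4f^2\Re\phi+o(f^2).\]
\end{prop}

\begin{proof}
Let $\mathcal B$ be the Schwarzian tensor of $\sigma=\sigma_\epsilon$ relative to $Z$. It is unchanged by scaling, depends continuously on the $2$-jet of the metric, and equals $\phi/2$ for $h$. With our sign convention, the formulas of \cite{D2} recalled in \cite[\S3]{Q} read
\begin{align*}
I&=\tfrac14(1-K_\sigma)^2\sigma+4|\mathcal B|^2/\sigma+2(1-K_\sigma)\Re\mathcal B,\\
\II&=\tfrac14(1-K_\sigma^2)\sigma-4|\mathcal B|^2/\sigma+2K_\sigma\Re\mathcal B.
\end{align*}
Here $K_\sigma=-f+o(f)$ and $\mathcal B=\phi/2+o(1)$ uniformly. In each line the first two terms add up to a function times $h$, and this function is $(1+o(1))/(4f)$. Dividing by it, we see that $I$ and $\II$ are conformal to
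\[h+4f\Re\phi+o(f)\qquad\text{and}\qquad h-4f^2\Re\phi+o(f^2),\]
with errors measured in $C^0$. The projection to $\T$ is holomorphic in the $L^\infty$ Beltrami coefficient, and the result follows.
\end{proof}

Both the $k$-surfaces and the surfaces of constant mean curvature treated in \cite{Q} have $f=-k/4+O(k^2)$. For each of these foliations, therefore,
\[[\II_k]=X-\tfrac14k^2\Re\phi+o(k^2).\]

\end{document}
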